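\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Fg}{{\mathfrak g}}
\newcommand{\Fh}{{\mathfrak h}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Sn}{{\mathcal S}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{TMain}}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\begin{document}

\title[VOAs of class $\Sn^4$ and quartic invariants]{Vertex operator algebras of class $\Sn^4$ and quartic invariants of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 17B69}
\keywords{Vertex operator algebra, quartic invariant, Deligne's exceptional Lie algebras}

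\begin{abstract}
In this article, we count the vectors of conformal weight four in a simple affine vertex operator algebra of positive integral level that are fixed by all automorphisms of the Lie algebra.
This count gives a short proof of both directions of the classification, due to Maruoka, Matsuo and Shimakura, of vertex operator algebras of class $\Sn^4$ with minimal conformal weight one.
We also show that all eight algebras in the classification are of class $\Sn^5$.
\end{abstract}
\maketitle

\section*{Introduction}
Following Matsuo \cite{Ma}, one says that a vertex operator algebra (VOA) is of class $\Sn^n$ if every vector of conformal weight at most $n$ fixed by all automorphisms is a Virasoro descendant of the vacuum.
For $n=4$ and non-zero weight one space, this condition leads to Deligne's exceptional Lie algebras (\cite{De}), that is, to the types
\begin{equation}\tag{D}\label{Eq:D}
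A_1,\quad A_2,\quad G_2,\quad D_4,\quad F_4,\quad E_6,\quad E_7,\quad E_8.
\end{equation}
The precise classification is \cite[Theorem 5.7]{MMS}: under natural assumptions, the VOAs in question are exactly the level $1$ simple affine VOAs of these types.

\medskip

The known proofs treat the two directions by unrelated methods.
For necessity, one derives the relation $d=c(5c+22)/(10-c)$ between the central charge $c$ and the dimension $d$ of the weight one space, lists its $21$ solutions with $c$ positive rational and $d$ a positive integer, and compares them with the simple Lie algebras.
Tuite \cite{T1,T2} obtained the relation from genus zero correlation functions and identified the VOA by a modular differential equation, while \cite{MMS} obtains it from a quartic trace formula.
Sufficiency is proved in \cite{MMS} in three parts: by the character formulae of \cite{BT} for $A_1,E_6,E_7,E_8$, by further computations in lattice VOAs for $A_2,D_4$, and by the string functions of \cite{KP} and an enumeration of Weyl group elements for $G_2,F_4$.

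\medskip

In this article, we replace all of these computations by one formula.
Let $\Fg$ be a simple Lie algebra, let $G=\Aut\Fg$, and let $q(\Fg)\ge1$ be the dimension of the space of $G$-invariant quartic forms on $\Fg$.
For every positive integer $k$, we show that the simple affine VOA $L_\Fg(k,0)$ satisfies
\[
\dim (L_\Fg(k,0)^G)^4=2+q(\Fg)-\delta_{k,1}.
\]
The term $2+q(\Fg)$ is read off from the Poincar\'e--Birkhoff--Witt (PBW) theorem, and $\delta_{k,1}$ is the number of independent invariant null vectors.
The Virasoro subVOA has dimension $2$ in this weight.
Hence there are no further invariants exactly when $k=1$ and $q(\Fg)=1$, and the latter condition describes the list \eqref{Eq:D}.
This leads to the classification, which we state without the assumption $c\neq0,-22/5$ made in \cite{MMS}:

\begin{mainthm}
Let $V$ be a simple, $C_2$-cofinite VOA of CFT-type that admits a non-zero invariant bilinear form.
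Suppose that $\dim V^1$ is non-zero and differs from the central charge.
Then $V$ is of class $\Sn^4$ if and only if $V\cong L_\Fg(1,0)$ for a simple Lie algebra $\Fg$ in the list \eqref{Eq:D}.
\end{mainthm}

Apart from textbook Lie theory and VOA theory, the proof quotes only the integrability theorem of Dong and Mason \cite{DM}, which is also used in \cite{MMS}.
Two short steps are taken from the earlier proofs and are proved again here: the computation of the Killing form (Lemma \ref{LKilling}, due to Tuite \cite{T1}), and the exclusion of proper extensions by lowest conformal weights (as in \cite[Theorem 4.3]{MMS}).
The absence of primitive quartic invariants for the exceptional Lie algebras is classical (cf.\ \cite{Ok}).
Invariants of affine VOAs have been studied through invariants of $\Fg$ in \cite{BBSS,Lin}, and invariant null vectors of weight four for Deligne's series appear in \cite{AK,BR,PZ}, mainly at level $-h^\vee/6-1$.

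\medskip

The article is arranged as follows.
Notation and quoted results are collected in \S 1.
In \S 2, we determine the invariants of $\Fg$ of low degree, and in \S 3, we prove the formula above.
In \S 4, we show that the weight one Lie algebra of a VOA as in the theorem is simple if the VOA is of class $\Sn^4$.
In \S 5, we complete the classification, and we add that the eight VOAs are of class $\Sn^5$; for $E_6$ this was left open in \cite[Note 5.6]{MMS}.

\section{Preliminary}

We work over $\C$.
Let $V=\bigoplus_{n\ge0}V^n$ be a VOA of CFT-type, so that $V^0=\C\1$.
We write $\omega$ for its conformal vector, $L(m)$ for the modes of $\omega$, $c$ for the central charge and $V_\omega$ for the subVOA generated by $\omega$.
Automorphisms are required to fix $\omega$, and $V$ is \emph{of class $\Sn^n$} if $(V^{\Aut V})^i=V_\omega^i$ for all $i\le n$.

We have $V_\omega^1=0$.
The spaces $V_\omega^2$ and $V_\omega^3$ are spanned by $L(-2)\1$ and $L(-3)\1$, respectively, and $V_\omega^4$ is spanned by $L(-4)\1$ and $L(-2)^2\1$.
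The Virasoro relations give $L(2)L(-2)\1=(c/2)\1$, $L(3)L(-3)\1=2c\1$ and
\begin{equation}\label{Eq:Gram}
\begin{aligned}
L(4)L(-4)\1&=5c\1,& L(4)L(-2)^2\1&=3c\1,\\
L(2)^2L(-4)\1&=3c\1,& L(2)^2L(-2)^2\1&=\tfrac12c(c+8)\1.
\end{aligned}
\end{equation}
The determinant of these four coefficients is $c^2(5c+22)/2$.
Therefore
\begin{equation}\label{Eq:Vir}
\dim V_\omega^n=1,0,1,1,2\quad\text{for } n=0,1,2,3,4,\qquad\text{if } c>0.
\end{equation}

The space $V^1$ is a Lie algebra under $[a,b]=a_{(0)}b$, with a symmetric invariant form defined by $a_{(1)}b=(a|b)\1$.
Writing $a(m)=a_{(m)}$ for $a\in V^1$, we have
\[
[a(m),b(n)]=[a,b](m+n)+m\delta_{m+n,0}(a|b).
\]
If $V$ is simple and has a non-zero invariant bilinear form, then $(\cdot|\cdot)$ is non-degenerate on $V^1$ and $L(1)V^1=0$ (\cite{Li}).
In this case $[L(m),a(n)]=-n\,a(m+n)$.

Next, let $\Fg$ be a simple Lie algebra with Cartan subalgebra $\Fh$, root system $\Phi$, highest root $\theta$, Weyl vector $\rho$ and dual Coxeter number $h^\vee$.
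Let $(\cdot,\cdot)$ be the invariant form with $(\theta,\theta)=2$; the Killing form is $2h^\vee(\cdot,\cdot)$.
Choose root vectors $e,f$ for $\theta,-\theta$ with $(e,f)=1$.
For a positive integer $k$, let $M=V_\Fg(k,0)$ be the universal affine VOA of level $k$, let $J$ be its maximal ideal, and put $L_\Fg(k,0)=M/J$.
The conformal vector is the Sugawara vector
\[
\frac{1}{2(k+h^\vee)}\sum_j u_j(-1)^2\1,
\]
where $\{u_j\}$ is an orthonormal basis of $\Fg$.
Its central charge $k\dim\Fg/(k+h^\vee)$ is positive.
The group $G=\Aut\Fg$ acts on $M$ and on $L_\Fg(k,0)$ by VOA automorphisms.
Since $G$ is reductive, their homogeneous subspaces are completely reducible $G$-modules.

We use two standard facts on the affine Lie algebra $\hat\Fg$; see \cite[Corollary 10.4 and Chapter 12]{Ka} or \cite[\S 6.6]{LL}.
A vector is called a \emph{highest weight vector} if it is an $\Fh$-weight vector killed by $x(m)$ for all $x\in\Fg$ and $m>0$, and by $x(0)$ for all positive root vectors $x$.
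\begin{enumerate}[{\rm (A1)}]
\item The vector $e(-1)^{k+1}\1\in M$ is a highest weight vector, and it generates $J$ as a $\hat\Fg$-module.
\item The weight $\mu$ of a highest weight vector in an integrable module of level $k$ is dominant integral with $(\mu,\theta)\le k$. The Sugawara operator $L(0)$ acts on such a vector by $(\mu,\mu+2\rho)/2(k+h^\vee)$.
\end{enumerate}

The $C_2$-cofiniteness enters only through the following result.

\begin{thm}[{\cite[Theorem 3.1]{DM}}]\label{TDM}
Let $V$ be a simple, $C_2$-cofinite VOA of CFT-type with a non-zero invariant bilinear form, and let $\Fg$ be a simple Lie subalgebra of $V^1$.
Then $(\cdot|\cdot)=k(\cdot,\cdot)$ on $\Fg$ for a positive integer $k$, the vertex subalgebra generated by $\Fg$ is isomorphic to $L_\Fg(k,0)$, and $V$ is an integrable $\hat\Fg$-module.
\end{thm}

\section{Invariants of simple Lie algebras}
Let $\Fg$ be simple and let $G=\Aut\Fg$.
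We identify $S^n\Fg$ with the space of polynomial functions of degree $n$ on $\Fg$, and $\Fg\otimes S^n\Fg$ with the space of polynomial maps $\Fg\to\Fg$ of degree $n$.
By Schur's lemma, $(\Fg\otimes\Fg)^G=(S^2\Fg)^G$ is spanned by $Q(x)=(x,x)$.
Put
\[
q(\Fg)=\dim(S^4\Fg)^G.
\]
Since $Q^2$ is invariant, $q(\Fg)\ge1$.

Invariant functions and equivariant maps are determined by their restrictions to $\Fh$, because $G\Fh$ is dense in $\Fg$.
An equivariant map sends $\Fh$ into $\Fh$, which is the fixed space of $\exp(\ad\Fh)$.
Every element of $\Aut\Phi$ is induced by an element of $G$, so the restrictions are $\Aut\Phi$-invariant and $\Aut\Phi$-equivariant, respectively.

\begin{lem}\label{Lodd}
For even $n\ge0$, we have $(\Fg\otimes S^n\Fg)^G=0$ and $(S^{n+1}\Fg)^G=0$.
\end{lem}
\begin{proof}
Since $-1\in\Aut\Phi$, an equivariant map of degree $n$ is odd on $\Fh$.
It is also even, so it is zero.
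The second claim follows from the embedding $S^{n+1}\Fg\subset\Fg\otimes S^n\Fg$.
\end{proof}

\begin{lem}\label{Lquartic}
We have $q(\Fg)=1$ if and only if $\Fg$ is in the list \eqref{Eq:D}.
\end{lem}
\begin{proof}
Let $\Fg$ be in \eqref{Eq:D}.
We choose a reflection group $W\subset\Aut\Phi$ as follows.
For $D_4$, we regard $\Phi$ as the set of long roots of $F_4$ and take the Weyl group of $F_4$.
In the other cases, we take the Weyl group of $\Fg$.
The smallest degree of a basic invariant of $W$ is $2$, and the next one is $3,6,6,5,6,8$ for $A_2,G_2,F_4,E_6,E_7,E_8$, respectively; for $A_1$ there is no other (\cite[\S 3.7]{Hu}).
No degree equals $4$, as the next degree of $A_2$ is also its last.
Thus the quartic invariants of $W$ are the multiples of $Q^2$, and $q(\Fg)=1$.

The remaining simple Lie algebras are $\mathfrak{sl}_n$ $(n\ge4)$, $\mathfrak{so}_n$ $(n\ge5,\ n\ne6,8)$ and $\mathfrak{sp}_{2n}$ $(n\ge3)$.
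Each of their automorphisms is conjugation by an invertible matrix, possibly composed with $x\mapsto-x^{T}$ (\cite[\S IX.5]{Ja}).
Hence $\Tr x^4$ and $(\Tr x^2)^2$, taken in the defining representation, are $G$-invariant.
Each of these algebras contains elements with non-zero eigenvalues $1,-1$ and $1,1,-1,-1$.
On them the two invariants take the values $(2,4)$ and $(4,16)$.
So the invariants are linearly independent, and $q(\Fg)\ge2$.
\end{proof}

\section{Fixed points of affine VOAs}
Let $k$ be a positive integer, and let $M$ and $J$ be as in \S 1.
By the PBW theorem and complete reducibility, we have isomorphisms of $G$-modules
\begin{equation}\label{Eq:PBW}
M^n\cong\bigoplus_{m_1+2m_2+3m_3+\cdots=n}S^{m_1}\Fg\otimes S^{m_2}\Fg\otimes S^{m_3}\Fg\otimes\cdots,
\end{equation}
where $m_i$ counts the modes of the form $x(-i)$.

\begin{lem}\label{LM}
For $n=0,1,2,3,4$, the dimension of $(M^G)^n$ is $1,0,1,1,2+q(\Fg)$, respectively.
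\end{lem}
\begin{proof}
By \eqref{Eq:PBW}, we have $M^1\cong\Fg$ and
\begin{align*}
M^2&\cong\Fg\oplus S^2\Fg,\\
M^3&\cong\Fg\oplus(\Fg\otimes\Fg)\oplus S^3\Fg,\\
M^4&\cong\Fg\oplus(\Fg\otimes\Fg)\oplus S^2\Fg\oplus(\Fg\otimes S^2\Fg)\oplus S^4\Fg.
\end{align*}
The summands of odd degree have no invariants by Lemma \ref{Lodd}, and each summand of degree two contributes one dimension.
\end{proof}

\begin{lem}\label{LJ}
We have $\dim(J^G)^4=\delta_{k,1}$.
\end{lem}
\begin{proof}
Let $E\subset M^{k+1}$ be the $\Fg$-module generated by $e(-1)^{k+1}\1$.
By (A1), $E$ is irreducible of highest weight $(k+1)\theta$ and is killed by the positive modes, and $J=U(\hat\Fg_-)E$, where $\hat\Fg_-$ is spanned by the negative modes.
As a graded $\Fg$-module, $U(\hat\Fg_-)$ is isomorphic to $M$.
Hence $J^4$ is a quotient of the $\Fg$-module $M^{3-k}\otimes E$, where $M^n=0$ for $n<0$.
The lowest weight of $E$ is $-(k+1)\theta$, so $E$ is self-dual.
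Therefore $\dim(J^G)^4$ is at most the multiplicity of $E$ in $M^{3-k}$.

A PBW monomial in $M^n$ has at most $n$ factors.
So the height of its weight is at most that of $n\theta$, with equality only for $e(-1)^n\1$.
Consequently, the weight $(k+1)\theta$ does not occur in $M^{3-k}$ if $k\ge2$, and it occurs once if $k=1$.
This proves $\dim(J^G)^4\le\delta_{k,1}$.

Now let $k=1$.
By the PBW theorem, there is a $G$-equivariant functional $\varphi:M^4\to\C$ that vanishes on monomials with fewer than four factors and satisfies
\[
\varphi\bigl(w(-1)x(-1)y(-1)z(-1)\1\bigr)=(w,x)(y,z)+(w,y)(x,z)+(w,z)(x,y).
\]
The vector $f(-1)^2e(-1)^2\1$ lies in $J^4$, and $\varphi$ takes the value $2$ on it.
Thus $J^4$ has the trivial $G$-module as a quotient, and hence as a submodule.
\end{proof}

Since taking $G$-invariants is exact, the two lemmas give the formula of the introduction.

\begin{thm}\label{TDim}
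For every simple Lie algebra $\Fg$ and every positive integer $k$,
\[
\dim(L_\Fg(k,0)^G)^4=2+q(\Fg)-\delta_{k,1}.
\]
\end{thm}

\section{Constraints on the Lie algebra}
In this section, $V$ is a simple, $C_2$-cofinite VOA of CFT-type with a non-zero invariant bilinear form.
We put $d=\dim V^1$, and we assume that $d\neq0$, that $d\ne c$ and that $V$ is of class $\Sn^4$.

Let $\{x^j\}$ and $\{x_j\}$ be dual bases of $V^1$ with respect to $(\cdot|\cdot)$.
The Casimir element $\kappa=\sum_jx^j(-1)x_j\in V^2$ is fixed by $\Aut V$, so $\kappa=\lambda\omega$ for some $\lambda\in\C$.

\begin{lem}[{cf.\ \cite{T1}}]\label{LKilling}
We have $\lambda c=2d$, and the Killing form of $V^1$ is $(\lambda-2)(\cdot|\cdot)$.
In particular, $\lambda\neq0$ and $V^1$ is semisimple.
\end{lem}
\begin{proof}
Applying $L(2)$ to $\kappa=\lambda\omega$ gives $d=\lambda c/2$.
For $a\in V^1$, the commutation relations give
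\[
a(1)\omega=a,\qquad a(1)\kappa=2a+\sum_j[[a,x^j],x_j].
\]
Pairing with $b\in V^1$ and using the invariance of the form, we obtain
\[
(\lambda-2)(a|b)=\sum_j([b,[a,x^j]]\,|\,x_j)=\Tr_{V^1}(\ad b\,\ad a).
\]
Since $d\ne0$ and $d\neq c$, we have $\lambda\ne0,2$.
Hence the Killing form is non-degenerate.
\end{proof}

\begin{prop}\label{PSimple}
The Lie algebra $V^1$ is simple, and $\omega$ is its Sugawara vector.
\end{prop}
\begin{proof}
Let $\Fg_1,\dots,\Fg_t$ be the simple ideals of $V^1$.
They are mutually orthogonal, so modes belonging to different ideals commute.
By Theorem \ref{TDM}, the level $k_i$ of $\Fg_i$ is a positive integer.
Lemma \ref{LKilling} gives $2h_i^\vee=(\lambda-2)k_i$, that is, $\lambda k_i=2(k_i+h_i^\vee)$.
Computing $\kappa$ with bases of the ideals, we find
\[
\omega=\kappa/\lambda=\omega_1+\dots+\omega_t,
\]
where $\omega_i$ is the Sugawara vector of $\Fg_i$.
Let $L_i(m)$ be its modes and $c_i>0$ its central charge.

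Suppose that $t\ge2$.
The group $\Aut V$ permutes the $\omega_i$, so it fixes $\sum_iL_i(-2)^2\1$.
Since $V$ is of class $\Sn^4$, there are $\alpha,\beta\in\C$ with
\[
\sum_iL_i(-2)^2\1=\alpha L(-2)^2\1+\beta\sum_iL_i(-4)\1.
\]
The operator $L_1(2)L_2(2)$ kills both sums and sends $L(-2)^2\1$ to $\frac12c_1c_2\1$.
Hence $\alpha=0$.
Now apply $L_1(4)$ and $L_1(2)^2$, which kill the terms with $i\ne1$.
By \eqref{Eq:Gram}, we get $3=5\beta$ and $c_1+8=6\beta$.
Thus $c_1=-22/5$, which contradicts $c_1>0$.
\end{proof}

\section{Classification of VOAs of class $\Sn^4$}

\begin{thm}\label{TMain}
Let $V$ be a simple, $C_2$-cofinite VOA of CFT-type that admits a non-zero invariant bilinear form.
Suppose that $\dim V^1$ is non-zero and differs from the central charge.
Then $V$ is of class $\Sn^4$ if and only if $V\cong L_\Fg(1,0)$ for a simple Lie algebra $\Fg$ in the list \eqref{Eq:D}.
\end{thm}
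\begin{proof}
Let $V=L_\Fg(1,0)$ with $\Fg$ in \eqref{Eq:D}, so that $q(\Fg)=1$ by Lemma \ref{Lquartic}.
By Lemma \ref{LM} and Theorem \ref{TDim}, the dimensions of $(V^G)^n$ for $n=0,\dots,4$ are at most $1,0,1,1,2$.
Since $V_\omega\subset V^{\Aut V}\subset V^G$, comparison with \eqref{Eq:Vir} shows that $V$ is of class $\Sn^4$.

Conversely, let $V$ be of class $\Sn^4$.
By Proposition \ref{PSimple} and Theorem \ref{TDM}, $\Fg=V^1$ is simple, and it generates a subVOA $U\cong L_\Fg(k,0)$ with conformal vector $\omega$, where $k$ is a positive integer.
An automorphism of $V$ restricts to an element of $G=\Aut\Fg$, and this element determines its action on $U$.
Hence $U^G\subset V^{\Aut V}$, and Theorem \ref{TDim} gives
\[
2+q(\Fg)-\delta_{k,1}\le\dim V_\omega^4\le2.
\]
Since $q(\Fg)\ge1$, we conclude that $k=1$ and $q(\Fg)=1$.
By Lemma \ref{Lquartic}, $\Fg$ is in \eqref{Eq:D}.

It remains to show that $V=U$.
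If not, the lowest non-zero homogeneous subspace of the integrable $\hat\Fg$-module $V/U$ contains a highest weight vector, and its conformal weight $n$ is an integer with $n\ge2$.
By (A2), $n=(\mu,\mu+2\rho)/2(1+h^\vee)$ for a dominant integral weight $\mu$ with $(\mu,\theta)\le1$.
For $\mu\neq0$, these are the usual level $1$ conformal weights:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
\Fg&A_1&A_2&G_2&D_4&F_4&E_6&E_7&E_8\\\hline
n&\frac14&\frac13&\frac25&\frac12&\frac35&\frac23&\frac34&\text{none}\\\hline
\end{array}
\]
So $n<1$ in every case, which is a contradiction.
\end{proof}

The same count can be continued to weight five.
This is not needed for Theorem \ref{TMain}.

\begin{prop}\label{PS5}
For every $\Fg$ in the list \eqref{Eq:D}, the VOA $V=L_\Fg(1,0)$ is of class $\Sn^5$.
\end{prop}
\begin{proof}
In \eqref{Eq:PBW} with $n=5$, the summands of even degree are two copies of $\Fg\otimes\Fg$ and one copy of $\Fg\otimes S^3\Fg$.
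The others have no invariants by Lemma \ref{Lodd}.
Let $W$ be as in the proof of Lemma \ref{Lquartic}.
By Solomon's theorem \cite{So}, the $W$-equivariant polynomial maps $\Fh\to\Fh$ form a free module over the $W$-invariants, with the gradients of the basic invariants as a basis.
No basic invariant has degree $1$ or $4$, so the only cubic equivariant maps are the multiples of $x\mapsto Q(x)x$.
Hence $\dim(M^G)^5\le3$.

In any VOA, $L(-1)$ is injective on vectors of positive conformal weight: if $L(-1)v=0$, then $Y(v,z)$ is constant, and skew symmetry gives $L(0)v=0$.
Applying this to $(J^G)^4\subset M$ and to $V_\omega^4\subset V$, we obtain $\dim(J^G)^5\ge1$ and $\dim V_\omega^5\ge2$.
Therefore $\dim(V^G)^5\le2\le\dim V_\omega^5$.
\end{proof}

\begin{note}
In \cite{T2,MMS}, the necessity part is also obtained from the weaker assumption that the single vector $\sum_jx^j(-3)x_j$ lies in $V_\omega$.
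Our proof uses the class $\Sn^4$ condition itself, and it does not reprove that variant or the quartic trace formula of \cite{MMS}.
\end{note}

\begin{thebibliography}{BBSS}

\bibitem[AK]{AK} T. Arakawa and K. Kawasetsu, Quasi-lisse vertex algebras and modular linear differential equations, arXiv:1610.05865.

\bibitem[BBSS]{BBSS} F. A. Bais, P. Bouwknegt, M. Surridge and K. Schoutens, Extensions of the Virasoro algebra constructed from Kac--Moody algebras using higher order Casimir invariants, \emph{Nuclear Phys. B} \textbf{304} (1988), 348--370.

\bibitem[BT]{BT} A. Baker and H. Tamanoi, Invariants for finite dimensional groups in vertex operator algebras associated to basic representations of affine algebras, in \emph{Moonshine, the Monster, and related topics}, Contemp. Math. \textbf{193}, Amer. Math. Soc., 1996.

\bibitem[BR]{BR} C. Beem and L. Rastelli, Vertex operator algebras, Higgs branches, and modular differential equations, arXiv:1707.07679.

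\bibitem[De]{De} P. Deligne, La s\'erie exceptionnelle de groupes de Lie, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{322} (1996), 321--326.

\bibitem[DM]{DM} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, \emph{Int. Math. Res. Not.} (2006), Art. ID 80468; numbering as in arXiv:math/0601569.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[Ja]{Ja} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[Ka]{Ka} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KP]{KP} V. G. Kac and D. H. Peterson, Infinite-dimensional Lie algebras, theta functions and modular forms, \emph{Adv. Math.} \textbf{53} (1984), 125--264.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to vertex operator algebras and their representations}, Birkh\"auser, 2004.

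\bibitem[Li]{Li} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, \emph{J. Pure Appl. Algebra} \textbf{96} (1994), 279--297.

\bibitem[Lin]{Lin} A. R. Linshaw, Invariant subalgebras of affine vertex algebras, arXiv:1011.2281.

\bibitem[MMS]{MMS} H. Maruoka, A. Matsuo and H. Shimakura, Classification of vertex operator algebras of class $\Sn^4$ with minimal conformal weight one, arXiv:1509.05529.

\bibitem[Ma]{Ma} A. Matsuo, Norton's trace formulae for the Griess algebra of a vertex operator algebra with larger symmetry, \emph{Comm. Math. Phys.} \textbf{224} (2001), 565--591.

\bibitem[Ok]{Ok} S. Okubo, Quartic trace identity for exceptional Lie algebras, \emph{J. Math. Phys.} \textbf{20} (1979), 586--593.

\bibitem[PZ]{PZ} Y. Pan and C. Zeng, Holomorphic quasi-modular bootstrap, arXiv:2409.01095.

\bibitem[So]{So} L. Solomon, Invariants of finite reflection groups, \emph{Nagoya Math. J.} \textbf{22} (1963), 57--64.

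\bibitem[T1]{T1} M. P. Tuite, The Virasoro algebra and some exceptional Lie and finite groups, arXiv:math/0610322.

\bibitem[T2]{T2} M. P. Tuite, Exceptional vertex operator algebras and the Virasoro algebra, arXiv:0811.4523.

\end{thebibliography}

\end{document}
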